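\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\vf}{\varphi}
\newcommand{\R}{\mathbb R}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A counting proof of the Noether theorem for random locations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Noether theorem for random locations due to Luo, Shen and Shen. When the interval of interest slides for one unit of time, each candidate location traces a segment in the moving frame. The density of the random location at a point is the expected number of segments covering that point, and the conservation law follows by counting in two ways the segments that meet a given interval.
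\end{abstract}

\section{Introduction}

Noether's theorem \cite{noether} derives conservation laws from continuous symmetries. It has several probabilistic counterparts, for instance in the stochastic calculus of variations \cite{yasue,thieullen} and for Markov processes \cite{baez}.

For random locations, such as the position of the maximum of a process over an interval, the consequences of symmetry were first expressed as inequalities. Samorodnitsky and Shen \cite{SS} showed that an intrinsic location functional of a stationary process has a c\`adl\`ag density inside the interval, subject to constraints on its total variation. Shen \cite{shen16} treated processes with stationary increments. Luo, Shen and Shen \cite[Theorem 3.8]{LSS} then found the identity behind these inequalities. If a random location is stationary under a flow, the increments of its density, weighted by the velocity of the flow, are given by the difference of two measures built from a point process.

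The proof in \cite{LSS}, the only one we know of, has several stages. An a priori bound on the distribution yields continuity in the endpoints of the interval. This is used to express the distribution through the control measure of the point process, and to show that this measure is translation invariant and does not charge coordinate planes. The two measures are then identified as vague limits of rescaled conditional distributions. Finally, the stationarity relation is differentiated in the sense of generalized functions.

The goal of this paper is to prove the same theorem without these stages. We move the interval by a whole unit of time instead of an infinitesimal amount. Tonelli's theorem then gives a formula for the density, and the identity comes from partitioning one set in two ways. The two measures appear as pieces of these partitions, with exactly the half-open boundaries prescribed in \cite{LSS}, so no boundary has to be shown to be negligible.

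The point process and the elementary Lemma \ref{lem:path} are taken from \cite{LSS}; we include a proof of the lemma. The closest precedent for our density formula is in Shen \cite[Section 3]{shen18}. There the density of the supremum location of a self-similar process with stationary increments is written as the mean number of local maxima that dominate far enough on both sides. That argument starts from the known existence of a c\`adl\`ag density and uses self-similarity to discard a boundary term. Locations in a sliding interval are studied in \cite{shen16} and by Pitman and Tang \cite{PT}. Averaging over shifts is a standard device of Palm theory, and balancing level crossings against jumps is the idea of the level crossing and rate conservation methods in queueing theory \cite{BP,miyazawa}. No result from any of these works is assumed below.

Section 2 recalls the setting and the time change that turns a flow into translation. Section 3 contains the theorem, its proof and the resulting conservation law.

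\section{Basic settings}

We work in the framework of \cite{LSS}. Write $\mathcal I$ for the family of intervals $[a,b]$ with $-\infty<a<b<+\infty$. As a value of a location, $\infty$ is an isolated extra point meaning ``no location''. It is left fixed by all transformations.

\begin{definition}\label{def:irl}
An \emph{intrinsic random location} is a family of random variables $L(I)\in I\cup\{\infty\}$, $I\in\mathcal I$, such that in every realization and for all $J\subseteq I$ in $\mathcal I$:
\begin{enumerate}
\item (stability under restriction) $L(I)\in J$ implies $L(J)=L(I)$;
\item (consistency of existence) $L(J)\ne\infty$ implies $L(I)\neq\infty$.
\end{enumerate}
\end{definition}

Let $\vf=\{\vf^t\}_{t\in\R}$ be a flow on $\R$ with isolated fixed points, such that $(x,t)\mapsto\vf^t(x)$ is continuously differentiable. Put $\dot\vf^t(x)=\partial_t\vf^t(x)$. We call $L$ \emph{$\vf$-stationary} if
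$$
L([\vf^t(a),\vf^t(b)])\stackrel{d}{=}\vf^t(L([a,b]))\qquad\text{for all }a<b\text{ and }t\in\R,
$$
and \emph{stationary} if this holds for $\vf^t(x)=x+t$. Nothing is assumed about joint distributions. Throughout, $\alpha<\beta$ are consecutive elements of the set formed by $\pm\infty$ and the fixed points of $\vf$.

\begin{remark}\label{rem:tau}
We recall the time change used in \cite{LSS}. Differentiating $\vf^{t+s}=\vf^s\circ\vf^t=\vf^t\circ\vf^s$ at $s=0$ gives
\begin{equation}\label{e:flow}
\dot\vf^t(x)=\dot\vf^0(\vf^t(x))=\partial_x\vf^t(x)\,\dot\vf^0(x).
\end{equation}
Thus every zero of $\dot\vf^0$ is a fixed point, and $\dot\vf^0$ has constant sign on $(\alpha,\beta)$. Choose $x_0\in(\alpha,\beta)$. The orbit $t\mapsto\vf^t(x_0)$ never reaches a fixed point, and any finite limit it has as $t\to\pm\infty$ is a fixed point. It is therefore a $C^1$ diffeomorphism of $\R$ onto $(\alpha,\beta)$. Its inverse $\tau$ satisfies
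$$
\tau'=1/\dot\vf^0,\qquad \tau(\vf^t(x))=\tau(x)+t.
$$
Consequently, if $L$ is a $\vf$-stationary intrinsic random location, then $\tilde L(J):=\tau(L(\tau^{-1}(J)))$, $J\in\mathcal I$, is a stationary one.
\end{remark}

\section{Main results}

We begin with the objects in the statement of the theorem. Let $L$ be an intrinsic random location and $S=\{L(I):I\in\mathcal I\}\cap\R$. For $x,y\in S$, write $x\preceq y$ if $L(J)=y$ for some $J\in\mathcal I$ containing $x$. For $x\in S$, set
$$
l_x=\sup\{y\in S: y<x,\ x\preceq y\},\qquad r_x=\inf\{y\in S:y>x,\ x\preceq y\},
$$
where $\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$.

\begin{lemma}\label{lem:path}
Let $a<x<b$.
\begin{enumerate}
\item[(i)] If $x\in S$, $l_x<a$ and $r_x>b$, then $L([a,b])=x$.
\item[(ii)] If $L([a,b])=x$, then $x\in S$, $l_x\le a$ and $r_x\ge b$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $J\in\mathcal I$ contains $x$, then $J\cap[a,b]\in\mathcal I$, because $x$ is interior to $[a,b]$.

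(i) Take $J$ with $L(J)=x$. Then $L(J\cap[a,b])=x$, so $y:=L([a,b])\ne\infty$ and $x\preceq y$. If $y<x$ then $l_x\ge y\ge a$, and if $y>x$ then $r_x\le y\le b$. Hence $y=x$.

(ii) Suppose $y\in[a,b]$ and $L(J)=y$ for some $J\ni x$. Then $L(J\cap[a,b])$ equals both $x$ and $y$. So no $y\in[a,b]$ other than $x$ satisfies $x\preceq y$.
\end{proof}

The points $(l_x,x,r_x)$ with $x\in S$ and $l_x<x<r_x$ will be called \emph{triples}. They lie in
$$
E=\{z=(z_1,z_2,z_3):-\infty\le z_1<z_2<z_3\le+\infty\}.
$$
Let $\xi(A)$ be the number of triples in a Borel set $A\subseteq E$, and let $\eta(A)=\mathbb E\,\xi(A)$ be the \emph{control measure}.

\begin{remark}\label{rem:meas}
The measure $\eta$ is well defined and $\sigma$-finite. Call $(c,d)$ a witness for $x$ if $c<x<d$ and $L([c,d])=x$. By Lemma \ref{lem:path}, $x$ is the middle point of a triple if and only if it has a witness. In that case $l_x=\inf c$ and $r_x=\sup d$ over its witnesses, and rational witnesses suffice. The triples are thus listed by countably many random vectors, so $\xi(A)$ is measurable. The sets $\{z_1<c<z_2<d<z_3\}$ with rational $c<d$ cover $E$, and each contains at most one triple.
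\end{remark}

Fix $a<b$. For a Borel set $B\subseteq(a,b)$ and $t\in\R$, define the following subsets of $E$:
\begin{align*}
A_t(B)&=\{z_1<a+t,\ \ z_2-t\in B,\ \ z_3>b+t\},\\
\bar A_t(B)&=\{z_1\le a+t,\ \ z_2-t\in B,\ \ z_3\ge b+t\}.
\end{align*}
The next lemma is the only place where the distributional symmetry is used.

\begin{lemma}\label{lem:box}
If $L$ is stationary, then
\begin{equation}\label{e:sandwich}
\eta(A_t(B))\le P(L([a,b])\in B)\le\eta(\bar A_t(B)),
\end{equation}
and $\eta(A_t(B))$ does not depend on $t$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:path} gives
$$
\xi(A_t(B))\le\mathbf 1\{L([a+t,b+t])-t\in B\}\le\xi(\bar A_t(B)),
$$
and taking expectations yields \eqref{e:sandwich}. By the same lemma, $A_t(B)$ contains a triple if and only if $L([a+t-\frac1n,b+t+\frac1n])-t\in B$ for some $n$. These events increase with $n$ by stability under restriction, and their probabilities do not depend on $t$.
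\end{proof}

The two measures of \cite{LSS} are $\mu^{(a,b)}(B)=\eta(M(B))$ and $\nu^{(a,b)}(B)=\eta(N(B))$, where
\begin{align*}
M(B)&=\{a\le z_1<a+1,\ \ a+z_2-z_1\in B,\ \ z_3-z_1>b-a\},\\
N(B)&=\{b<z_3\le b+1,\ \ b+z_2-z_3\in B,\ \ z_3-z_1>b-a\}.
\end{align*}
For a $\vf$-stationary $L$ and $[a,b]\subset(\alpha,\beta)$, let $\tilde\mu,\tilde\nu$ be these measures for the location $\tilde L$ of Remark \ref{rem:tau} and the interval $\tau([a,b])$. Their pull-backs are
$$
\mu^{(a,b)}_\vf(B)=\tilde\mu(\tau(B)),\qquad \nu^{(a,b)}_\vf(B)=\tilde\nu(\tau(B)).
$$

\begin{theorem}[Luo, Shen and Shen]\label{thm:main}
Let $L$ be a $\vf$-stationary intrinsic random location and $[a,b]\subset(\alpha,\beta)$. On $(a,b)$, the distribution of $L([a,b])$ is absolutely continuous and has a c\`adl\`ag density $f$. The measures $\mu^{(a,b)}_\vf$ and $\nu^{(a,b)}_\vf$ are finite on compact subsets of $(a,b)$, and for all $a<x_1\le x_2<b$,
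\begin{equation}\label{e:main}
\dot\vf^0(x_2)f(x_2)-\dot\vf^0(x_1)f(x_1)=\nu^{(a,b)}_\vf((x_1,x_2])-\mu^{(a,b)}_\vf((x_1,x_2]).
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that $\vf^t(x)=x+t$, and write $\mu,\nu$ for $\mu^{(a,b)},\nu^{(a,b)}$. For $z\in E$, put
$$
p=z_2-\min\{1,\,z_3-b\},\qquad q=z_2-\max\{0,\,z_1-a\}.
$$
As $t$ runs through the times in $(0,1)$ at which $z_1<a+t$ and $b+t<z_3$, the relative position $z_2-t$ traces the segment $(p,q)$, which is empty if $p\ge q$. Define
\begin{equation}\label{e:f}
f(x)=\eta(p\le x<q),\qquad a<x<b.
\end{equation}

\emph{Step 1: $f$ is a density.} Let $B\subseteq(a,b)$ be Borel. For $0<t<1$, we have $z\in A_t(B)$ if and only if $z_2-t\in B\cap(p,q)$, and $z\in\bar A_t(B)$ if and only if $z_2-t\in B\cap[p,q]$. Since $p\ge z_2-1$ and $q\le z_2$, both sets of times have Lebesgue measure $\mathrm{Leb}(B\cap[p,q))$. Integrate \eqref{e:sandwich} over $t\in(0,1)$. By Tonelli's theorem the two bounds coincide, and
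$$
P(L([a,b])\in B)=\int_E \mathrm{Leb}(B\cap[p,q))\,d\eta=\int_B f(x)\,dx .
$$

\emph{Step 2: the ends of the segments.} We have the disjoint unions
\begin{equation}\label{e:ends}
\{p<q,\ q\in B\}=A_0(B)\sqcup M(B),\qquad \{p<q,\ p\in B\}=A_1(B)\sqcup N(B).
\end{equation}
Indeed, $p<q$ means $\max\{0,z_1-a\}<\min\{1,z_3-b\}$. For the first union:
\begin{itemize}
\item if $z_1<a$, then $q=z_2$, and $p<q$ means $z_3>b$;
\item if $z_1\ge a$, then $q=a+z_2-z_1$, and $p<q$ means $z_1<a+1$ and $z_3-z_1>b-a$.
\end{itemize}
For the second:
\begin{itemize}
\item if $z_3>b+1$, then $p=z_2-1$, and $p<q$ means $z_1<a+1$;
\item if $z_3\le b+1$, then $p=b+z_2-z_3$, and $p<q$ means $z_3>b$ and $z_3-z_1>b-a$.
\end{itemize}

\emph{Step 3: counting in two ways.} Let $B=(x_1,x_2]$, and let
$$
G=\{p<q,\ p\le x_2,\ q>x_1\}
$$
be the set of $z$ for which $[p,q)$ meets $[x_1,x_2]$. Split $G$ according to whether $p\le x_1$, and then according to whether $q>x_2$:
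$$
G=\{p\le x_1<q\}\sqcup\{p<q,\ p\in B\}=\{p\le x_2<q\}\sqcup\{p<q,\ q\in B\}.
$$
By \eqref{e:f} and \eqref{e:ends},
\begin{equation}\label{e:balance}
\eta(G)=f(x_1)+\eta(A_1(B))+\nu(B)=f(x_2)+\eta(A_0(B))+\mu(B).
\end{equation}

All these terms are finite. To see this, let $\delta=\min\{x_1-a,b-x_2\}$. On $G$ we have $x_1<z_2\le x_2+1$, $z_2-z_1\ge\delta$ and $z_3-z_2\ge\delta$. By Lemma \ref{lem:path}(i), a triple in $G$ with $z_2\in(c,c+\delta)$ has $z_2=L([c,c+\delta])$, so there is at most one such triple for each $c$. Finitely many intervals $(c,c+\delta)$ cover $[x_1,x_2+1]$, and hence $\eta(G)<\infty$.

By Lemma \ref{lem:box}, $\eta(A_0(B))=\eta(A_1(B))$. Cancelling these terms in \eqref{e:balance} gives
$$
f(x_2)-f(x_1)=\nu((x_1,x_2])-\mu((x_1,x_2]).
$$
As $\mu$ and $\nu$ are finite on compact subsets of $(a,b)$, this identity also shows that $f$ is c\`adl\`ag.

\emph{General flows.} Apply the above to $\tilde L$ and the interval $\tau([a,b])$. It gives a c\`adl\`ag density $g$ of $\tau(L([a,b]))$ in the interior of that interval, with increments $\tilde\nu-\tilde\mu$. If $\tau$ is increasing, then $f=\tau'\cdot(g\circ\tau)$ is a c\`adl\`ag density of $L([a,b])$ on $(a,b)$, and $\dot\vf^0f=g\circ\tau$ gives \eqref{e:main}. If $\tau$ is decreasing, the c\`adl\`ag density is $f(x)=-\tau'(x)\,g(\tau(x)-)$. The left side of \eqref{e:main} is then
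$$
g(\tau(x_1)-)-g(\tau(x_2)-)=(\tilde\nu-\tilde\mu)\big([\tau(x_2),\tau(x_1))\big)=(\tilde\nu-\tilde\mu)\big(\tau((x_1,x_2])\big),
$$
as required.
\end{proof}

\begin{remark}\label{rem:conv}
We record two points about the notation of \cite{LSS}.

First, the outer coordinates of a triple must be allowed to be infinite. If $L(I)$ is the first point in $I$ of a unit rate Poisson process, then $r_x=+\infty$ for every $x\in S$. Here $f(x)=e^{-(x-a)}$, $\mu^{(a,b)}(dx)=e^{-(x-a)}dx$ and $\nu^{(a,b)}=0$, whereas discarding infinite coordinates would give $\eta=0$.

Second, for increasing $\tau$ the pull-backs can be written through the control measure of $L$ itself. Extend $\tau$ by $-\infty$ on $[-\infty,\alpha]$ and by $+\infty$ on $[\beta,+\infty]$. A witness for $x\in(\alpha,\beta)$ remains a witness when it is shrunk around $x$. By Remark \ref{rem:meas}, the triples of $\tilde L$ are therefore the coordinatewise images under $\tau$ of the triples of $L$ with $z_2\in(\alpha,\beta)$. This gives the formula for $\mu^{(a,b)}_\vf$ displayed in \cite{LSS}, with the range $\tau(z_1)\in[\tau(a),\tau(a)+1)$. The endpoint $\tau(a+1)$ printed there is a misprint: for the Poisson example and $\vf^t(x)=x+2t$, it would halve the right side of \eqref{e:main}.
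\end{remark}

As in \cite{LSS}, the theorem can be restated as a conservation law. Fix $y_0\in(a,b)$, and let $K$ be the function on $(a,b)$ with $K(y_0)=0$ whose increments are given by the right side of \eqref{e:main}. Let $f_t$ be the c\`adl\`ag density of $L([\vf^t(a),\vf^t(b)])$.

\begin{corollary}
The quantity $\dot\vf^0(x)f_t(x)-K(\vf^{-t}(x))$ has the same value for all $x$ and $t$ with $\vf^t(a)<x<\vf^t(b)$.
\end{corollary}

\begin{proof}
Put $y=\vf^{-t}(x)$. By $\vf$-stationarity, $f_t(x)=f(y)\,\partial_x\vf^{-t}(x)$, since both sides are c\`adl\`ag densities of the same distribution. By \eqref{e:flow} and \eqref{e:main},
$$
\dot\vf^0(x)f_t(x)=\dot\vf^0(y)f(y)=\dot\vf^0(y_0)f(y_0)+K(y),
$$
so the value is $\dot\vf^0(y_0)f(y_0)$.
\end{proof}

\end{document}
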